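\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\OA}{\Omega\mathcal{A}}
\newcommand{\OS}{\Omega\mathfrak{H}}
\newcommand{\PrD}{\Omega E_D}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Prym eigenform loci via a Torelli theorem]
{Components of Prym eigenform loci in genus three\\ via a Torelli theorem}
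\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Lanneau and Nguyen, of the
components of the Prym eigenform loci in $\cH(2,2)^{\odd}$ and $\cH(1,1,2)$. For a
discriminant $D\geq 8$, their number is the number of classes $e\in\Z/4\Z$ with
$e^2\equiv D \bmod 8$.

The proof rests on a Torelli theorem: in each of the two strata, a Prym form is
determined by its polarized Prym variety together with the one-form. We obtain it by
intersecting two curves on an Abelian surface. The count of components then reduces to
a normal form for a $4\times 4$ integer matrix. The classification in $\cH(4)$ is not
used, and no discriminant needs separate treatment.
\end{abstract}
\maketitle

\section{Introduction}

Eigenforms for real multiplication provide basic examples of
$\mathrm{GL}^+(2,\R)$-invariant subvarieties in moduli spaces of translation surfaces.
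They are defined by a condition on an Abelian surface, so one would like to read their
topology off the moduli space of Abelian surfaces. This is well understood in genus
two. We show that it can also be done in two strata of genus three.

\subsection{The genus two case}
McMullen~\cite{Mc07} proved that the eigenforms of discriminant $D$ in $\cH(1,1)$ form
a connected set. There are two reasons for this. The quadratic order $\Ord_D$ has
essentially one proper self-adjoint action on the unimodular symplectic lattice $\Z^4$.
And by Torelli's theorem, curves of genus two form a Zariski open set of principally
polarized Abelian surfaces.

\subsection{Genus three}
Replacing Jacobians by Prym varieties, McMullen~\cite{Mc06} defined the \emph{Prym
eigenform loci} $\PrD(\kappa)\subset\cH(\kappa)$ in higher genus (see
Section~\ref{sec:background}). Our purpose is to give a new proof of the following
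result.

\begin{MainThm}[Lanneau--Nguyen \cite{LN18}]\label{thm:main}
Let $\kappa$ be $(2,2)^{\odd}$ or $(1,1,2)$, and let $D$ range over the integers
$D\geq 8$ with $D\equiv 0,1 \bmod 4$. The loci $\PrD(\kappa)$ are pairwise disjoint,
and $\PrD(\kappa)$
\begin{enumerate}
\item is non-empty and connected if $D\equiv 0,4 \bmod 8$,
\item has exactly two connected components if $D\equiv 1 \bmod 8$,
\item is empty if $D\equiv 5\bmod 8$.
\end{enumerate}
\end{MainThm}

The proof in~\cite{LN18}, the only one we know of, merges the zeros along a saddle
connection in order to reach $\PrD(4)$, whose components were classified
in~\cite{LN14}. The obstructions to merging are analyzed case by case with the help of
complete periodicity~\cite{LN16}, and $D=9,16$ are exceptional. We use none of these
ingredients.

\subsection{A Torelli theorem}
The argument from genus two does not apply directly, because a general Prym variety in
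genus three comes from a one-parameter family of curves. We show that prescribing the
orders of the zeros of the one-form removes this ambiguity.

Let $\Prym(\kappa)$ be the moduli space of Prym forms in $\cH(\kappa)$. Let $\OA$ be
the moduli space of $(1,2)$-polarized Abelian surfaces equipped with a non-zero
holomorphic one-form. All moduli spaces in this paper are coarse.

\begin{MainThm}\label{thm:torelli}
For $\kappa\in\{(2,2)^{\odd},(1,1,2)\}$, the map
$$
\Phi:\Prym(\kappa)\to\OA,\qquad (X,\tau,\omega)\mapsto(\Prym(X,\tau),\omega),
$$
is an isomorphism onto a Zariski open subset.
\end{MainThm}

\begin{Remark}
The closest earlier work is by Barth and by M\"oller. Barth~\cite{Ba87} showed that the
curves with a given Prym variety lie in a pencil on the dual Abelian surface.
M\"oller~\cite{Mo14} used this geometry to map the Prym Teichm\"uller curves of
$\cH(4)$ bijectively onto curves in Hilbert modular surfaces. Our argument for
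$(1,1,2)$ is in the same spirit. The case $(2,2)^{\odd}$ needs a different idea, since
the zeros are not base points of the pencil. In that case Nguyen~\cite[\S1.3]{Ng25}
reports knowing no result on the degree of the map from $\PrD(\kappa)/\C^*$ to the
Hilbert modular surface. By Theorem~\ref{thm:torelli}, this map is injective on each
component.
\end{Remark}

\subsection{Strategy of the proof}
\begin{enumerate}
\item In Sections~\ref{sec:background} and~\ref{sec:unique} we construct examples, and
check that a Prym eigenform determines its discriminant and, up to conjugacy, its
involution. The examples are the triple tori of~\cite{LN18}, and the two uniqueness
lemmas shorten arguments from that paper.

\item In Section~\ref{sec:lattice} we split the eigenform locus of $\OA$ into pieces
indexed by $D$ and a residue $e \bmod 4$. This is a version of the classical description
of Humbert surfaces (see~\cite[Ch.~IX]{vdG88} and~\cite[\S1]{Mo14}), and $e$ is a form
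of the invariant used in~\cite{LN14,LN18}. We give a direct proof.

\item In Section~\ref{sec:torelli} we prove Theorem~\ref{thm:torelli}, which is the new
step. Two Prym forms with the same image under $\Phi$ give two curves on one Abelian
surface, with intersection number $4$. We translate them so that they share a double
zero of $\omega$, and examine the four intersection points. The part of Barth's work
that we need is reproved.

\item Theorem~\ref{thm:main} follows in Section~\ref{sec:proof}, because a proper
analytic subset cannot disconnect a connected complex manifold.
\end{enumerate}

\section{Background}\label{sec:background}

\subsection{Abelian surfaces}
Let $\Lambda$ be a lattice of rank four with an alternating form $\langle\,,\rangle$. A
basis $(a_1,b_1,a_2,b_2)$ is \emph{standard} if $\langle a_1,b_1\rangle=1$,
$\langle a_2,b_2\rangle=2$, and $a_1,b_1$ are orthogonal to $a_2,b_2$. Assume that such
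a basis exists. A complex structure $I$ on $V=\Lambda\otimes\R$ is \emph{compatible} if
it preserves the form and $\langle v,Iv\rangle>0$ for $v\neq 0$. Then $B=V/\Lambda$ is
a $(1,2)$-polarized Abelian surface, and its holomorphic one-forms are the complex
linear maps $V\to\C$.

The compatible complex structures form the Siegel space $\mathfrak H$, of dimension $3$.
Let $\OS$ be the complex manifold of pairs $(I,\omega)$, where $\omega:V\to\C$ is
non-zero and complex linear for $I\in\mathfrak H$. Then
$\OA=\OS/\mathrm{Sp}(\Lambda)$. It is a normal irreducible algebraic variety of
dimension $5$ (see~\cite[Ch.~8]{BL04} for the moduli of polarized Abelian varieties).

Write $\Ord_D=\Z[x]/(x^2+bx+c)$, where $D=b^2-4c>0$; squares are allowed. We call
$(B,\omega)\in\OA$ an \emph{eigenform for $\Ord_D$} if $\omega$ is a common eigenvector
of a subring $\Ord\subset\End(B)$ which is isomorphic to $\Ord_D$, consists of
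self-adjoint endomorphisms, and is \emph{proper}, meaning that $\End(B)/\Ord$ is
torsion free.

We will use three textbook facts. The symbol $\sim$ denotes linear equivalence.
\begin{itemize}
\item[(F1)] (Adjunction.) An irreducible curve $C$ of arithmetic genus $p_a(C)$ on an
Abelian surface satisfies $C^2=2p_a(C)-2$. If $C$ is smooth, the line bundle defined by
$C$ restricts to the canonical bundle $K_C$.
\item[(F2)] Let $C,C'$ be homologous curves of self-intersection $4$ on an Abelian
surface $A$. Then exactly four points $a\in A$ are such that the translate $C'+a$ is
linearly equivalent to $C$. Indeed, $a\mapsto [C'+a]-[C']$ is an isogeny
$A\to\Pic^0(A)$ of degree $(C'^2/2)^2$, by Riemann--Roch~\cite[\S16]{Mu70}.
\item[(F3)] (Zariski's Main Theorem \cite[III.9]{Mu99}.) A birational morphism with
finite fibers from an irreducible variety to a normal variety is an isomorphism onto a
Zariski open subset.
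\end{itemize}

\subsection{Prym eigenforms}
A \emph{Prym form} of genus three is a triple $(X,\tau,\omega)$, where $X$ is a compact
Riemann surface of genus three, $\tau$ is a holomorphic involution whose quotient
$\pi:X\to E$ has genus one, and $\omega\neq0$ is a holomorphic one-form with
$\tau^*\omega=-\omega$. The set $\Fix(\tau)$ has four points. Decompose the holomorphic
one-forms on $X$ into eigenspaces $\Omega^+\oplus\Omega^-$ of $\tau$. The line
$\Omega^+$ is spanned by $\pi^*dz$, whose divisor is $\Fix(\tau)$. Note that at a fixed
point of any involution, invariant forms vanish to odd order and anti-invariant forms to
even order.

The \emph{Prym variety} is $\Prym(X,\tau)=V/\Lambda$, where $V=(\Omega^-)^*$ and
$\Lambda=H_1(X,\Z)^-$ is the anti-invariant homology. The intersection form is a
polarization of type $(1,2)$ on it: all such involutions are topologically conjugate,
and Lemma~\ref{lm:example} exhibits a standard basis. The locus $\PrD(\kappa)$ consists
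of the $(X,\omega)\in\cH(\kappa)$ for which there is a Prym form $(X,\tau,\omega)$ such
that $(\Prym(X,\tau),\omega)$ is an eigenform for $\Ord_D$.

\subsection{Prym forms in $\cH(2,2)$ and $\cH(1,1,2)$}
The component $\cH(2,2)^{\rm hyp}$ consists of the forms whose two zeros are exchanged
by a hyperelliptic involution, and $\cH(2,2)^{\odd}$ is its complement in
$\cH(2,2)$~\cite{KZ03}.

\begin{Lemma}\label{lm:odd}
A Prym form in $\cH(2,2)$ belongs to $\cH(2,2)^{\odd}$ if and only if $\tau$ exchanges
its zeros.
\end{Lemma}
\begin{proof}
If $\tau$ fixes both zeros, then $\omega/\pi^*dz$ is a function of degree two vanishing
at both, so $(X,\omega)\in\cH(2,2)^{\rm hyp}$. If $\tau$ and a hyperelliptic involution
$\iota$ both exchange the zeros, then $\tau\iota$ is an involution which preserves
$\omega$ and fixes a zero of even order. This is impossible.
\end{proof}

From now on $\kappa\in\{(2,2)^{\odd},(1,1,2)\}$, and $\Prym(\kappa)$ is the moduli space
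of Prym forms $(X,\tau,\omega)$ with $(X,\omega)\in\cH(\kappa)$. The square $\omega^2$
descends to $E$. This identifies $\Prym(\kappa)$ with the stratum of quadratic
differentials $\mathcal Q(4,-1^4)$ or $\mathcal Q(2,1,-1^3)$, respectively. These have
genus one and five singularities, so $\Prym(\kappa)$ is an algebraic variety of pure
dimension $5$~\cite{Ve90}. Since Prym varieties can be formed in algebraic families,
$\Phi$ is a morphism.

The next construction is taken from~\cite{LN18}.

\begin{Lemma}[Triple tori]\label{lm:example}
For all $\lambda,n>0$ there is a Prym form in $\Prym(\kappa)$ whose periods on a
standard basis of $H_1(X,\Z)^-$ are $(\lambda,i\lambda,2n,2i)$.
\end{Lemma}
\begin{proof}
Take the tori $X_0=\C/\lambda(\Z+i\Z)$ and $X_1=X_2=\C/(n\Z+i\Z)$, indexed modulo $3$,
each with the form $dz$. Let $\delta>0$ be small.
\begin{itemize}
\item For $\kappa=(2,2)^{\odd}$, slit each torus along $[-\delta,\delta]$. Glue the
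upper side of the slit in $X_j$ to the lower side of the slit in $X_{j+1}$. This creates
double zeros at $\pm\delta$.
\item For $\kappa=(1,1,2)$, glue $X_0$ crosswise to $X_1$ along the slit $[0,\delta]$,
and to $X_2$ along the slit $[-\delta,0]$. This creates simple zeros at $\pm\delta$ and
a double zero at $0$.
\end{itemize}
In both cases the maps $X_j\to X_{-j}$, $z\mapsto -z$, define an involution $\tau$ which
negates $\omega=dz$ and exchanges $\pm\delta$. Horizontal and vertical loops
$\alpha_j,\beta_j\subset X_j$ missing the slits form a symplectic basis of $H_1(X,\Z)$,
with $\tau_*\alpha_j=-\alpha_{-j}$ and $\tau_*\beta_j=-\beta_{-j}$. Hence
$(\alpha_0,\beta_0,\alpha_1+\alpha_2,\beta_1+\beta_2)$ is a standard basis of
$H_1(X,\Z)^-$ with the required periods, and $X/\tau$ has genus one. The first surface
lies in the odd component by Lemma~\ref{lm:odd}.
\end{proof}

\section{Uniqueness}\label{sec:unique}

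The definition of $\PrD(\kappa)$ involves the choice of an involution and of an order.
We check that neither choice matters.

\begin{Lemma}\label{lm:involution}
The forgetful map $\Prym(\kappa)\to\cH(\kappa)$ is a homeomorphism onto its image.
\end{Lemma}
\begin{proof}
Let $(X,\tau_1,\omega)$ and $(X,\tau_2,\omega)$ lie in $\Prym(\kappa)$. The automorphism
$\rho=\tau_1\tau_2$ preserves $\omega$ and fixes a double zero (by Lemma~\ref{lm:odd},
if $\kappa=(2,2)^{\odd}$). Near this zero $\omega=z^2dz$, so $\rho^3=\mathrm{id}$. Hence
$\rho\tau_1\rho^{-1}=\rho^3\tau_2=\tau_2$, and the two triples are isomorphic.

Thus the map is a continuous injection. It is also proper. Indeed, the mapping class
group acts properly discontinuously on Teichm\"uller space, so involutions of a
convergent sequence of marked surfaces fall into finitely many mapping classes.
\end{proof}

We may therefore regard $\PrD(\kappa)$ as a subspace of $\Prym(\kappa)$. It is the
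preimage under $\Phi$ of the set of eigenforms for $\Ord_D$.

For $(B,\omega)\in\OA$ with $B=V/\Lambda$, put $S'=\ker\omega$ and let $S$ be its
orthogonal complement. These are complex lines, and $V=S\oplus S'$. Let $\mathcal R$ be
the set of self-adjoint endomorphisms of $\Lambda$ whose extension to $V$ preserves
$S'$.

\begin{Lemma}\label{lm:order}
Every element of $\mathcal R$ acts by real scalars on $S$ and on $S'$. The pair
$(B,\omega)$ is an eigenform for $\Ord_D$ if and only if $\mathcal R\simeq\Ord_D$. In
particular, an eigenform determines $D$.
\end{Lemma}
\begin{proof}
Let $T\in\mathcal R$. Being self-adjoint, $T$ preserves $S$ and satisfies
$\langle Tv,v\rangle=0$ for all $v$. On a symplectic plane this forces $T$ to be a
scalar. So $\mathcal R$ is a subring of $\End(B)$ with $\omega$ as an eigenvector, and
it is clearly proper. It has rank at most two, being discrete in $\R^2$. Any quadratic
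order for which $\omega$ is an eigenform is thus of finite index in $\mathcal R$, and
equals $\mathcal R$ by properness.
\end{proof}

\section{Eigenform loci in $\OA$}\label{sec:lattice}

For $e\in\Z$ and an integer matrix
$M=\left(\begin{smallmatrix}p&q\\ r&s\end{smallmatrix}\right)$, set
$$
T(e,M)=\begin{pmatrix} e&0&2p&2q\\ 0&e&2r&2s\\ s&-q&0&0\\ -r&p&0&0\end{pmatrix}.
$$
Writing out $\langle Tv,w\rangle=\langle v,Tw\rangle$ in a standard basis shows that the
self-adjoint endomorphisms of $\Lambda$ are the matrices $T(e,M)+m\,\Id$ with $m\in\Z$.
The matrix $T=T(e,M)$ has trace $2e$ and satisfies $T^2=eT+2\det M$, an equation of
discriminant $e^2+8\det M$.

Fix a standard basis. Given $D>0$ and $e\in\{-1,0,1,2\}$ with $e^2\equiv D\bmod 8$, put
$$
n=\frac{D-e^2}{8},\qquad \lambda=\frac{e+\sqrt D}{2},\qquad
\lambda'=\frac{e-\sqrt D}{2},\qquad T_{D,e}=T(e,\diag(n,1)).
$$
The eigenspaces of $T_{D,e}$ for $\lambda$ and $\lambda'$ are orthogonal symplectic
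planes. Define
$$
W_{D,e}=\{(I,\omega)\in\OS:\ \omega\circ T_{D,e}=\lambda\omega\},
$$
and let $\OA_{D,e}$ be its image in $\OA$. The condition says that $S'=\ker\omega$ is
the $\lambda'$-eigenplane, and then $S$ is the $\lambda$-eigenplane. So a point of
$W_{D,e}$ amounts to a compatible complex structure on each plane and a non-zero complex
linear form on $S$. Thus
$$
W_{D,e}\simeq\mathbb H\times\mathbb H\times\C^*
$$
is a connected complex submanifold of $\OS$, where $\mathbb H$ is the upper half-plane.

\begin{Theorem}\label{thm:lattice}
The set of eigenforms for $\Ord_D$ in $\OA$ is the union of the sets $\OA_{D,e}$, where
$e\in\{-1,0,1,2\}$ and $e^2\equiv D\bmod 8$. These sets are closed and pairwise
disjoint.
\end{Theorem}

\begin{proof}
The matrix $T_{D,e}$ has an off-diagonal entry equal to $1$, so it generates a proper
subring isomorphic to $\Ord_D$. Hence $\OA_{D,e}$ consists of eigenforms for $\Ord_D$.

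Conversely, let $(B,\omega)$ be an eigenform for $\Ord_D$, and write
$\mathcal R=\Z[T]$. Choose the sign of $T$ so that its eigenvalue on $S$ is the larger
one. Then $T$ is unique up to adding an integer. For each standard basis, exactly one
such $T$ has the form $T(e,M)$. We have $D=e^2+8\det M$, and $\gcd(e,p,q,r,s)=1$ by
properness.

\smallskip\noindent\emph{Disjointness.}
The radical of $\langle\,,\rangle$ on $\Lambda/2\Lambda$ is spanned by $a_2,b_2$, and
$T(e,M)$ kills it. So a change of standard basis changes $T$ by an even integer, and
changes $e=\frac12\operatorname{tr}T$ by a multiple of $4$. Hence $e \bmod 4$ depends
only on $(B,\omega)$.

\smallskip\noindent\emph{Normal form.}
We use two changes of standard basis.
\begin{enumerate}
\item[(i)] Changing the pairs $(a_1,b_1)$ and $(a_2,b_2)$ separately preserves $e$ and
replaces $M$ by $gMh$, with arbitrary $g,h\in\mathrm{SL}(2,\Z)$.
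\item[(ii)] For $k\in\Z$, passing to $(a_1,\ b_1+kb_2,\ a_2-2ka_1,\ b_2)$ replaces $T$
by $T+2ks\,\Id$. It preserves $q,r,s$ and sends $(e,p)$ to
$(e+4ks,\ p-ke-2k^2s)$.
\end{enumerate}
By (i) and the theorem on elementary divisors, we can arrange that $p=s=0$. Then (ii)
with $k=-1$ gives $p=e$, so that the entries of $M$ become coprime. By (i) again, we
reach $q=r=0$ and $s=1$. Now (ii) preserves this shape and moves $e$ into
$\{-1,0,1,2\}$. Since $D=e^2+8p$, we have obtained $T=T_{D,e}$. Therefore
$(B,\omega)\in\OA_{D,e}$.

\smallskip\noindent\emph{Closedness.}
For any $(I,\omega)\in\OS$, consider the endomorphism of $V$ equal to $\lambda$ on $S$
and to $\lambda'$ on $S'$. It depends continuously on $(I,\omega)$. The point
$(I,\omega)$ lies over $\OA_{D,e}$ exactly when this endomorphism belongs to the
$\mathrm{Sp}(\Lambda)$-conjugacy class of $T_{D,e}$. That class consists of integer
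matrices, so it is closed.
\end{proof}

\section{The Torelli theorem}\label{sec:torelli}

In this section we prove Theorem~\ref{thm:torelli}. Real multiplication plays no role.

\subsection{Curves on the dual surface}
Fix $(B,\omega)\in\OA$ with $B=V/\Lambda$, and set
$$
\Lambda^\vee=\{v\in V:\langle v,\Lambda\rangle\subset\Z\},\qquad A=V/\Lambda^\vee .
$$
We view $\omega$ as a translation invariant one-form on the Abelian surface $A$.

Let $(X,\tau,\omega)$ be a Prym form, with an identification of
$(\Prym(X,\tau),\omega)$ with $(B,\omega)$. Integrating the forms in $\Omega^-$ gives
the orthogonal projection $H_1(X,\R)\to H_1(X,\R)^-=V$. It maps $H_1(X,\Z)$ onto
$\Lambda^\vee$, because $\Lambda$ is a primitive sublattice of the unimodular lattice
$H_1(X,\Z)$. So integration from a base point defines a holomorphic map
$$
u:X\to A .
$$
It pulls the holomorphic one-forms of $A$ back to $\Omega^-$, and $\omega$ back to
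$\omega$. Moreover $u\circ\tau=c-u$ for some $c\in A$. The pairing identifies
$H^1(A,\Z)=\mathrm{Hom}(\Lambda^\vee,\Z)$ with $\Lambda$, and under Poincar\'e duality
on $X$,
\begin{equation}\label{eq:pullback}
u^*:H^1(A,\Z)\to H^1(X,\Z)\quad\text{is the inclusion}\quad
\Lambda\subset H_1(X,\Z).
\end{equation}

The next two lemmas are essentially due to Barth~\cite{Ba87}. They are unaffected by
composing $u$ with a translation.

\begin{Lemma}\label{lm:embed}
The map $u$ is an embedding. The homology class of its image depends only on $B$, and
has self-intersection $4$.
\end{Lemma}
\begin{proof}
View $u_*[X]\in H_2(A,\Z)$ as an alternating form on $H^1(A,\Z)=\Lambda$.
By~\eqref{eq:pullback} it is the form $\langle\,,\rangle$, that is,
$a_1^*\wedge b_1^*+2\,a_2^*\wedge b_2^*$. This class is primitive, so $u$ is birational
onto its image $C$. Its exterior square is four times a generator, so $|C^2|=4$.
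By~(F1), $C^2=2p_a(C)-2\geq 2g(X)-2=4$, with equality only if $C$ is smooth. Hence
$C^2=4$ and $u$ is an isomorphism onto $C$.
\end{proof}

We identify $X$ with its image. If $Y\neq X$ is an irreducible curve in $A$, we write
$Y|_X$ for the divisor that it cuts on $X$.

\begin{Lemma}\label{lm:cut}
Let $Y\neq X$ be an irreducible curve in $A$ homologous to $X$.
\begin{enumerate}
\item[(a)] The linear equivalence class of $Y|_X$ on $X$ determines that of $Y$ on $A$.
\item[(b)] On the torus $E=X/\tau$ we have $\pi_*(Y|_X)\sim\pi_*K_X$.
\item[(c)] If $Y\sim X$, then $Y$ meets $X$ transversally, and $Y\cap X=\Fix(\tau)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The class $[Y]-[X]$ lies in $\Pic^0(A)$ and restricts to $Y|_X-K_X$, by~(F1). Recall
that $\Pic^0=H^1(\cdot,\R)/H^1(\cdot,\Z)$. By~\eqref{eq:pullback}, the restriction
$\Pic^0(A)\to\Pic^0(X)$ is injective, since $\Lambda$ is primitive. Its image is killed
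by $\pi_*$, since $\Lambda$ is anti-invariant. This proves (a) and (b).

For (c), let $f$ be a meromorphic function with divisor $Y-X$, and let $(x,y)$ be linear
coordinates on $V$. The residue of $f\,dx\wedge dy$ along $X$ is a holomorphic one-form
$\eta$ on $X$ with divisor $Y|_X$. For every holomorphic one-form $\alpha$ on $A$, the
three-form $f\,dx\wedge dy\wedge\bar\alpha$ is closed on $A\setminus X$. Stokes' theorem,
applied outside a shrinking tubular neighborhood of $X$, gives
$\int_X\eta\wedge\bar\alpha=0$. So $\eta$ is orthogonal to $\Omega^-$, which means that
$\eta\in\Omega^+$. Its divisor is therefore the reduced divisor $\Fix(\tau)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:torelli}}
We first show that $\Phi$ is injective. Two points of $\Phi^{-1}(B,\omega)$ give smooth
homologous curves $X,X'\subset A$ with intersection number $4$. They carry involutions
$\tau,\tau'$, and their one-forms are the restrictions of $\omega$. If $X'$ is a
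translate of $X$, then $(X,\omega)\simeq(X',\omega)$, and the two points are equal by
Lemma~\ref{lm:involution}. So we assume that \emph{$X'$ is not a translate of $X$}, and
derive a contradiction.

\subsubsection{Case $\kappa=(1,1,2)$}
Let $Q\in X$ and $Q'\in X'$ be the double zeros. They are fixed by $\tau$ and $\tau'$.
By~(F2) there are four points $a\in A$ with $X'+a\sim X$. For each of them,
Lemma~\ref{lm:cut}(c), applied to both curves, gives
$$
\Fix(\tau')+a=(X'+a)\cap X=\Fix(\tau).
$$
So the four points $Q'+a$ are the four fixed points of $\tau$, and one of them is $Q$.
For this $a$, both $X$ and $X'+a$ are tangent to $\ker\omega$ at $Q$. This contradicts
the transversality in Lemma~\ref{lm:cut}(c).

\subsubsection{Case $\kappa=(2,2)^{\odd}$}
Translate $X$ and $X'$ so that each has a zero of $\omega$ at the origin $O$ of $A$. The
reflected curves $-X$ and $-X'$ also have a zero of $\omega$ at $O$. They are translates
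of $X$ and $X'$, because the involutions have the form $z\mapsto c-z$.

Choose linear coordinates $(x,y)$ with $\omega=dy$. Since the zeros are double, each of
these curves is, near $O$, the graph $y=g(x)$ of a function vanishing to order three.
Hence $X'|_X=3O+R$ as divisors, for some point $R$.

We claim that $R=O$. By Lemma~\ref{lm:odd} we have $K_X\sim 2O+2\tau(O)$, so
Lemma~\ref{lm:cut}(b) gives
$$
3\pi(O)+\pi(R)\sim 4\pi(O).
$$
As $E$ has genus one, $\pi(R)=\pi(O)$. Suppose that $R\neq O$. Then $R=\tau(O)$, and
exchanging the roles of the curves gives $R=\tau'(O)$. So $\tau$ and $\tau'$ are both
restrictions of the map $z\mapsto R-z$ of $A$. This map preserves $X$ and $X'$ and
exchanges $O$ and $R$. But the intersection multiplicities at these points are $3$
and~$1$. This contradiction proves the claim.

The claim applies equally to $-X'$, so
$$
X'|_X=4O=(-X')|_X .
$$
By Lemma~\ref{lm:cut}(a), the curve $X'$ and its reflection $-X'$ are linearly
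equivalent. They are tangent at $O$, so they coincide, by Lemma~\ref{lm:cut}(c) applied
to $X'$. By symmetry, $X$ also coincides with its reflection. Thus near $O$ both $X$ and
$X'$ are graphs of odd functions, and their intersection multiplicity at $O$ is odd.
This contradicts $X'|_X=4O$.

\subsubsection{End of the proof}
We have shown that $\Phi$ is injective. Every irreducible component of $\Prym(\kappa)$
has dimension $5=\dim\OA$, so its image contains a dense Zariski open subset of $\OA$.
By injectivity there is only one component, and $\Phi$ has degree one. Since $\OA$ is
normal, (F3) completes the proof. \qed

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The loci $\PrD(\kappa)$ are pairwise disjoint by Lemmas~\ref{lm:involution}
and~\ref{lm:order}. By Theorem~\ref{thm:lattice}, $\PrD(\kappa)$ is the disjoint union
of the closed sets
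$$
\Phi^{-1}(\OA_{D,e}),\qquad e\in\{-1,0,1,2\},\quad e^2\equiv D\bmod 8 .
$$
The possible values are $e=0$ if $D\equiv0$, $e=2$ if $D\equiv4$, and $e=\pm1$ if
$D\equiv1 \bmod 8$. There is none if $D\equiv5\bmod 8$. It remains to show that each of
these sets is non-empty and connected.

Since $D\geq8$, the numbers $n=(D-e^2)/8$ and $\lambda=(e+\sqrt D)/2$ are positive. From
$\lambda^2=e\lambda+2n$ we get
$$
(\lambda,i\lambda,2n,2i)\cdot T_{D,e}=\lambda\cdot(\lambda,i\lambda,2n,2i).
$$
So the surface of Lemma~\ref{lm:example} belongs to $\Phi^{-1}(\OA_{D,e})$.

Let $Z\subset W_{D,e}$ be the set of points whose projection to $\OA$ is not in the
image of $\Phi$. By Theorem~\ref{thm:torelli} it is a closed analytic subset, and we
have just seen that $Z\neq W_{D,e}$. As $W_{D,e}$ is a connected complex manifold,
$W_{D,e}\setminus Z$ is connected. By Theorem~\ref{thm:torelli} again, the projection
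followed by $\Phi^{-1}$ maps $W_{D,e}\setminus Z$ continuously onto
$\Phi^{-1}(\OA_{D,e})$. This set is therefore connected.
\end{proof}

\begin{Remark}
The proof places a surface from Lemma~\ref{lm:example} in every component of
$\PrD(\kappa)$, $D\geq 8$. It thus also recovers the result of~\cite{LN18} that each of
these components contains a connected sum of three tori.
\end{Remark}

\end{document}
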